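\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\SL{\operatorname{SL}}
\def\Gr{\operatorname{Gr}}
\def\res{\operatorname{res}}
\def\tpi{2\pi\sqrt{-1}}

\title[Hurwitz's theorem for Grassmannians of planes]{On Hurwitz's theorem for Grassmannians of planes over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

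\begin{document}

\begin{abstract}
We extend Hurwitz's algebraicity theorem for sums over a lattice with complex multiplication to sums over the integral points of the Pl\"ucker cone of $\Gr(2,n)$, for all $n$ and all exponents greater than $4$. In particular, ternary additive divisor sums over the Gaussian integers are rational multiples of powers of the lemniscate constant. These results follow from an algebraicity theorem for sums over $n$-tuples of cusps in any cusped hyperbolic $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hurwitz}, Hurwitz showed that the sum of $t^{-4k}$ over the non-zero Gaussian integers is a rational multiple of $\varpi^{4k}$, where $\varpi=2\int_0^1(1-t^4)^{-1/2}\,dt$. This is an early instance of Deligne's conjecture \cite{Deligne} on critical values of $L$-functions. One may ask which other sums of rational functions over the integral points of a variety over an imaginary quadratic field are algebraic multiples of powers of a CM period. Positive answers are known in the following situations:
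\begin{itemize}
\item the affine line: Hurwitz \cite{Hurwitz}, Damerell \cite{Damerell};
\item products of rational linear forms on a plane: Eisenstein (see \cite{Weil}), Sczech \cite{Sczech};
\item norm forms, summed modulo units: Harder \cite{Harder}, Colmez \cite{Colmez}, Bergeron--Charollois--Garc\'ia \cite{BCG}, Kings--Sprang \cite{KS}.
\end{itemize}
In all of them the variety is a linear space. Here we treat the cone over the Grassmannian $\Gr(2,n)$, which for $n\geq4$ is an intersection of quadrics.

\subsection{Main results}

Let $K\subset\C$ be an imaginary quadratic field with ring of integers $\cO$. Let $\Omega$ be a non-zero period of an elliptic curve over $\overline\Q$ with complex multiplication by $K$. For every fractional ideal $\fc$ and every $k\geq3$, the classical theorem says that
\begin{equation}\label{E:Hurwitz}
G_k(\fc)=\sum_{0\neq t\in\fc}t^{-k}\in\overline\Q\cdot\Omega^k.
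\end{equation}
Let $n\geq2$, and let $a=(a_{ij})_{1\leq i<j\leq n}$ be a family of non-negative integers with sum $|a|$. We put
\[
G(\fc;a)=\sum_{p}\ \prod_{i<j}p_{ij}^{-a_{ij}},
\]
where $p=(p_{ij})_{i<j}$ runs over the families of non-zero elements of $\fc$ satisfying the Pl\"ucker relations
\[
p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}=0\qquad(i<j<k<l).
\]
We impose the condition
\begin{equation}\label{E:condition}
a_{1j}\geq5\quad(2\leq j\leq n),\qquad a_{2j}\geq3\quad(3\leq j\leq n).
\end{equation}
It holds in particular when all the exponents are at least $5$. Since $p$ is determined by the coordinates $p_{1j}$ and $p_{2j}$, the series then converges absolutely.

\begin{thm}\label{T:main}
If $a$ satisfies \eqref{E:condition}, then
\[
G(\fc;a)\in\overline\Q\cdot\Omega^{|a|}.
\]
If moreover $K$ has class number one and $|\cO^\times|$ divides $|a|$, then $G(\cO;a)/G_{|a|}(\cO)\in\Q$.
\end{thm}

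The quotient in the second assertion is the sum of $\prod p_{ij}^{-a_{ij}}$ over the $K$-rational points of $\Gr(2,n)$ off the coordinate hyperplanes, written in coprime coordinates. It is a holomorphic counterpart of a value of the height zeta function of \cite{FMT}.

For $n=2,3$ there is no Pl\"ucker relation, and the theorem reduces to \eqref{E:Hurwitz}. For $n\geq4$ we know of no earlier result, nor of a conjecture in the literature that predicts it. The case $n=4$ gives the following analogue, with divisor functions, of the evaluations of Tornheim \cite{Tornheim}.

\begin{corollary}\label{C:divisor}
Let $d(\alpha)$ be the number of divisors of $\alpha$ in $\Z[\sqrt{-1}]$. For integers $r,s,t\geq5$, we have
\[
\sum_{\substack{\alpha,\beta,\gamma\in\Z[\sqrt{-1}]\smallsetminus\{0\}\\ \alpha+\beta+\gamma=0}}\frac{d(\alpha)\,d(\beta)\,d(\gamma)}{\alpha^r\beta^s\gamma^t}\in\Q\cdot\varpi^{2(r+s+t)}.
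\]
\end{corollary}

We deduce Theorem \ref{T:main} from a statement that requires no arithmeticity. Let $E\subset\C$ be a number field, and let $\Gamma\subset\SL_2(E)$ be a non-uniform lattice in $\SL_2(\C)$. Every orientable cusped hyperbolic $3$-manifold of finite volume comes from such a group, with $E$ its trace field (cf.\,\cite[Chapter 3]{MR}).

A \emph{parabolic vector} is a non-zero vector of $E^2$ fixed by a non-trivial unipotent element of $\Gamma$. Such a vector determines a horosphere, and the determinant $[x,x']$ of two of them is the complex lambda length between their horospheres (cf.\,\cite{Mathews}). For $\Gamma$-orbits $X_1,\dots,X_n$ of parabolic vectors, define
\[
Z(X_1,\dots,X_n;a)=\sum_{(x_1,\dots,x_n)}\ \prod_{i<j}[x_i,x_j]^{-a_{ij}}.
\]
The sum is over the tuples in $X_1\times\cdots\times X_n$ with all $[x_i,x_j]\neq0$, modulo the diagonal action of $\Gamma$. For $n=3$ and $n=4$ it is thus a sum over ideal triangles and ideal tetrahedra.

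\begin{thm}\label{T:main 2}
If $a$ satisfies \eqref{E:condition}, then $Z(X_1,\dots,X_n;a)$ converges absolutely and
\[
\tpi\cdot Z(X_1,\dots,X_n;a)\in E.
\]
\end{thm}

When $n=2$, the series comes from the constant term of an Eisenstein series, and the assertion is of the kind obtained from Eisenstein cohomology in \cite{Harder}. Our concern is the passage to arbitrary $n$. For the identities of Basmajian, McShane and Bridgeman, which evaluate other geometric series on hyperbolic manifolds, see \cite{BT}.

The proof combines two old devices: Eisenstein's partial fractions \cite{Weil}, and telescoping along a group action, as in \cite{Bowditch}. By induction on $n$ and on $|a|$, a multiple sum taken modulo $E$ depends only on the restriction of its summand to the diagonal. This yields a $\Gamma$-invariant functional on a space of rational functions of one variable. A theorem of Menal-Ferrer and Porti \cite{MFP2} reduces its vanishing to a computation at the cusps.

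\subsection{Notation}

For column vectors $x=(u,c)$ and $x'=(u',c')$, we write $[x,x']=uc'-u'c$ and $z(x)=u/c$. For a tuple $(x_1,\dots,x_n)$ we write $x_i=(u_i,c_i)$, $z_i=z(x_i)$, and
\[
\Delta_a=\prod_{i<j}[x_i,x_j]^{-a_{ij}}.
\]
We put $a_{ji}=a_{ij}$. The \emph{graph of $a$} has vertices $1,\dots,n$, and $i$ is joined to $j$ when $a_{ij}>0$. The group $\SL_2$ acts on functions by $(\gamma R)(x_1,\dots,x_n)=R(\gamma^{-1}x_1,\dots,\gamma^{-1}x_n)$. For a homogeneous rational function $f$ of $x$ and a vector $y\neq0$, let $o_y(f)$ be the order of the pole of $f$ along the line through $y$.

\section{Rational functions with poles at the cusps}\label{S:rational}

In this section and in \S\,\ref{SS:sums}, we assume that $\Gamma$ is torsion-free and that the stabilizers of its cusps are unipotent. We can then fix a $\Gamma$-stable set $X$ containing exactly one parabolic vector on each cusp. It is an infinite set with finitely many orbits.

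Given $y\in X$, we may conjugate in $\SL_2(E)$ so that $y=(1,0)$. We call such coordinates \emph{adapted to $y$}. In them $[y,x]=c$, and the stabilizer $\Gamma_y$ fixes $c$ and acts on $z$ by translations through a lattice $\Lambda\subset E$ of $\C$.

\subsection{Admissible functions}

Let $\cQ(b,m)$ be the $E$-space of $f\in E(u,c)$ that are homogeneous of degree $-b$ and whose poles all lie at cusps and have order at most $m$. For $b\geq5$, put
\[
\cA(b)=\cQ(b,b-3).
\]
Its elements are called \emph{admissible}. We will often use the evident inclusions
\begin{equation}\label{E:closure}
\cA(b)\cdot\cA(b')\subset\cA(b+b'),\qquad[\,\cdot\,,y]^{-1}\cA(b)\subset\cA(b+1)\quad(y\in X).
\end{equation}

\begin{lemma}\label{L:convergence}
There is $\delta>0$ such that $|[x,x']|\geq\delta$ for all distinct $x,x'\in X$. If $f$ is admissible and $T\subset X$ is its set of poles, then $\sum_{x\in X\smallsetminus T}|f(x)|<\infty$.
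\end{lemma}

\begin{proof}
In the upper half-space, attach to $x=(u,c)$ the horoball
\[
\{(w,t)\mid t>h\,(|u-cw|^2+|c|^2t^2)\}.
\]
This assignment is $\SL_2(\C)$-equivariant. Taking $x=(1,0)$, we see that the horoballs of $x$ and $x'$ are disjoint exactly when $|[x,x']|\geq1/h$. For large $h$ they project to disjoint embedded cusp neighborhoods. This proves the first assertion.

Let $f\in\cA(b)$. Comparing both sides on the unit sphere, we get
\[
|f(x)|\ll\sum_{y\in T}|[y,x]|^{3-b}\,\Vert x\Vert^{-3}.
\]
Fix $y\in T$ and use adapted coordinates. For $U\leq W$ in $\{\delta,2\delta,4\delta,\dots\}$, consider the $x\in X$ with $U\leq|c|<2U$ and $W\leq\Vert x\Vert<2W$. The points $z(x)$ lie in a disc of radius $2W/U$. Their mutual distances $|[x,x']/cc'|$ are at least $\delta/4U^2$. Hence there are $O(U^2W^2)$ such $x$, and they contribute $O(U^{5-b}W^{-1})$. Summing over $W$ gives $O(U^{4-b})$, which is summable over $U$ because $b\geq5$.
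\end{proof}

A rational function of $x_1,\dots,x_n$ is called \emph{admissible} if it is an $E$-linear combination of functions
\begin{equation}\label{E:basic}
\Delta_a\cdot(f_1\otimes\cdots\otimes f_n)=\Delta_a\cdot f_1(x_1)\cdots f_n(x_n),
\end{equation}
with each $f_i$ admissible and with arbitrary exponents $a_{ij}\geq0$. For a finite set $T\subset X$, we say that it is \emph{$T$-admissible} if it has such an expression in which the poles of all the $f_i$ lie in $T$.

\subsection{Coinvariants}

The global input of the proof is the following result \cite[\S\,4]{MFP2}. It rests on a version for cusped manifolds \cite{MFP1} of Raghunathan's vanishing theorem.

\begin{thm}[Menal-Ferrer--Porti]\label{T:MFP}
Let $V={\rm Sym}^k\C^2$ with $k\geq1$. For each $y$ in a set of representatives of $\Gamma\backslash X$, choose $1\neq\gamma_y\in\Gamma_y$ and $0\neq v_y\in V^{\Gamma_y}$. Then the classes of the cycles $\gamma_y\otimes v_y$ form a basis of $H_1(\Gamma,V)$.
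\end{thm}

In coordinates adapted to $y$, the function $e_j=c^{-b}z^{j-b}$ has degree $-b$ and $o_y(e_j)=j$. If $\gamma\in\Gamma_y$ is the translation by $\mu\neq0$, then
\begin{equation}\label{E:translation}
\gamma e_j-e_j=(b-j)\mu\,e_{j-1}+(\text{terms of lower pole order at }y).
\end{equation}
Hence $o_y(\gamma f-f)=o_y(f)-1$ for every $f$ of degree $-b$ with $o_y(f)<b$.

\begin{lemma}\label{L:coinvariants}
Let $1\leq m\leq b-3$. For each $y\in X$, choose $1\neq\gamma_y\in\Gamma_y$ and $F_y\in\cQ(b,m+1)$ such that $o_y(F_y)=m+1$ and $o_{y'}(F_y)\leq m$ for $y'\neq y$. Then the functions $\gamma_yF_y-F_y$ lie in $\cQ(b,m)$ and span the space of coinvariants $\cQ(b,m)_\Gamma$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:translation}.

We regard functions of degree $-b$ as rational sections of $\mathcal O_{\mathbb P^1}(-b)$. Let $P_y$ be the space of polar parts of order at most $m$ at $y$, and let $V=H^1(\mathbb P^1_E,\mathcal O_{\mathbb P^1}(-b))$. The residue pairing identifies $V$ with the dual of the space of forms of degree $b-2$, so $V\simeq{\rm Sym}^{b-2}E^2$. For a large finite set $T\subset X$, we have $H^1(\mathbb P^1_E,\mathcal O_{\mathbb P^1}(m|T|-b))=0$. Passing to the limit over $T$, we obtain an exact sequence of $\Gamma$-modules
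\[
0\longrightarrow\cQ(b,m)\longrightarrow\bigoplus_{y\in X}P_y\longrightarrow V\longrightarrow0.
\]
By Shapiro's lemma, it gives an exact sequence
\[
\bigoplus_{y\in\Gamma\backslash X}H_1(\Gamma_y,P_y)\longrightarrow H_1(\Gamma,V)\longrightarrow\cQ(b,m)_\Gamma\longrightarrow\bigoplus_{y\in\Gamma\backslash X}(P_y)_{\Gamma_y}.
\]
The space $P_y$ has basis $e_1,\dots,e_m$, and $e_1$ is $\Gamma_y$-invariant. The image of $e_1$ in $V$ is non-zero, since it pairs non-trivially with $u^{b-2}$. By Theorem \ref{T:MFP}, the first arrow is surjective after extension of scalars to $\C$, hence surjective. Therefore the last arrow is injective.

By \eqref{E:translation}, the coefficient of $e_m$ gives an isomorphism $(P_y)_{\Gamma_y}\simeq E$. The polar part of $\gamma_yF_y-F_y$ at $y$ has order exactly $m$. Its other polar parts together have the form $\gamma_yq-q$ with $q\in\bigoplus_{y'\neq y}P_{y'}$, so they vanish in the coinvariants. Thus $\gamma_yF_y-F_y$ maps to a generator of the summand indexed by $y$. The lemma follows.
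\end{proof}

\subsection{Restriction to the diagonal}\label{SS:diagonal}

Fix a connected graph on $\{1,\dots,n\}$, where $n\geq1$, and integers $b_1,\dots,b_n\geq5$. Put $b=\sum b_i$ and $m=b-3n$. We define $\Gamma$-stable spaces of rational functions of $x_1,\dots,x_n$ by
\[
\cB=\bigotimes_{i=1}^n\cA(b_i),\qquad\cN=\sum_{\text{edges }\{p,q\}}[x_p,x_q]\cdot\cB_{pq}.
\]
Here $\cB_{pq}$ is defined like $\cB$, with $b_p$ and $b_q$ each increased by $1$. Setting $x_1=\cdots=x_n$ gives a $\Gamma$-equivariant map
\[
\res:\cB+\cN\longrightarrow\cQ(b,m).
\]

\begin{lemma}\label{L:diagonal}
The map $\res$ is surjective, and its kernel is $\cN$.
\end{lemma}

\begin{proof}
Clearly $\res(\cN)=0$. Let $T\subset X$ be finite with $|T|\geq3$, and put $D(x)=\prod_{y\in T}[x,y]$. The elements of $\cB$ with poles in $T$ are the functions
\[
H\cdot\prod_iD(x_i)^{3-b_i},
\]
where $H$ is a polynomial that is homogeneous in each $x_i$ of degree $d_i=(b_i-3)|T|-b_i\geq1$. The elements of $\cQ(b,m)$ with poles in $T$ are the products of $D^{-m}$ with forms of degree $\sum d_i$. Surjectivity follows.

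Modulo the $[x_i,x_j]$, a monomial $\prod u_i^{r_i}c_i^{d_i-r_i}$ depends only on $\sum r_i$. So if $H$ vanishes on the diagonal, it is a sum of terms $[x_i,x_j]H'$ with $H'$ a multihomogeneous polynomial.

Suppose that $i$ and $j$ are not adjacent, and let $l$ be an inner vertex of a shortest path between them. Since $d_l\geq1$, the polynomial $H'$ is a sum of multiples of linear forms $\ell(x_l)$, and
\[
[x_i,x_j]\,\ell(x_l)=[x_i,x_l]\,\ell(x_j)+[x_l,x_j]\,\ell(x_i).
\]
By induction on the distance, we may assume that $\{i,j\}$ is an edge in every term. Then $H'\prod_kD(x_k)^{3-b_k}\in\cB_{ij}$, as required.
\end{proof}

The next lemma moves one order of a pole from one variable to another.

\begin{lemma}\label{L:transfer}
Let $y\in X$. Let $f_1\in\cQ(b_1,b_1-2)$ have poles of order at most $b_1-3$ away from $y$, and let $f_i\in\cA(b_i)$ for $i\geq2$. Assume $o_y(f_j)\leq b_j-4$ for some $j\geq2$. Then
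\[
P=f_1\otimes\cdots\otimes f_n\in\cB+\cN.
\]
If $y'\in X\smallsetminus\{y\}$ is not a pole of $f_1$, the decomposition can be chosen with no new poles other than $y$ and $y'$.
\end{lemma}

\begin{proof}
Put $t(x)=[x,y']/[x,y]$, and write
\[
P=\frac{t(x_j)}{t(x_1)}\,P+\bigl(t(x_1)-t(x_j)\bigr)\frac{P}{t(x_1)}.
\]
Both $f_1/t$ and $tf_j$ are admissible. So the first term lies in $\cB$, and so does $P/t(x_1)$. Along a path from $1$ to $j$, the difference $t(x_1)-t(x_j)$ is the sum over the edges of
\[
t(x_p)-t(x_q)=\frac{[x_p,x_q]\,[y',y]}{[x_p,y]\,[x_q,y]}.
\]
By \eqref{E:closure}, the second term lies in $\cN$.
\end{proof}

\section{Proof of main results}

\subsection{Sums of admissible functions}\label{SS:sums}

Let $X_1,\dots,X_n$ be $\Gamma$-stable subsets of $X$. Let $\mathbf X\subset\prod X_i$ be the set of tuples with pairwise distinct coordinates. For a finite set $T\subset X$ and a rational function $R$, let $R_T$ be the function on $\mathbf X$ that equals $R$ when no coordinate lies in $T$, and is zero otherwise. If $R$ is $T$-admissible, then
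\[
S_T(R)=\sum_{x\in\mathbf X}R_T(x)
\]
converges absolutely. Indeed, by Lemma \ref{L:convergence} each $\Delta_a$ is bounded on $\mathbf X$ and each $f_i$ is summable.

\begin{thm}\label{T:sums}
If $R$ is $T$-admissible, then $S_T(R)\in E$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$, and assume the theorem in fewer variables, for all choices of the $X_i$.

\smallskip
\emph{Step 1: independence of $T$.} Let $T'\supset T$ be finite. Sort the tuples in the support of $R_T-R_{T'}$ according to the non-empty set $J=\{j\mid x_j\in T'\smallsetminus T\}$ and the values $(x_j)_{j\in J}$. By \eqref{E:closure}, fixing these values turns $R$ into a $T'$-admissible function of the other variables. Hence $S_T(R)-S_{T'}(R)\in E$.

It follows that the class $S(R)\in\C/E$ of $S_T(R)$ is the same for all $T$ such that $R$ is $T$-admissible. The map $S$ is $E$-linear. It is $\Gamma$-invariant, because $S_{\gamma T}(\gamma R)=S_T(R)$. We show that $S$ vanishes on the functions \eqref{E:basic} by a second induction, on $|a|$.

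\smallskip
\emph{Step 2: disconnected graphs.} If the graph of $a$ is disconnected, then $R=R'R''$, where $R'$ and $R''$ are of the form \eqref{E:basic} in complementary non-empty sets of variables. The product $S_T(R')S_T(R'')$ lies in $E$. It differs from $S_T(R)$ by finitely many sums in which some variables of $R'$ are identified with variables of $R''$. Identifying $x_i$ with $x_j$ replaces $f_i,f_j$ by $f_if_j$, and $X_i,X_j$ by $X_i\cap X_j$. So these are sums of $T$-admissible functions in fewer variables, and $S(R)=0$.

\smallskip
\emph{Step 3: reduction to one variable.} Now let the graph of $a$ be connected, which includes the case $n=1$. We use the notation of \S\,\ref{SS:diagonal}. By the induction on $|a|$, we have $S(\Delta_aP)=0$ for $P\in\cN$. By Lemma \ref{L:diagonal}, there is therefore a $\Gamma$-invariant linear map $\lambda:\cQ(b,m)\to\C/E$ such that
\[
\lambda(\res P)=S(\Delta_aP)\qquad(P\in\cB+\cN).
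\]
We must prove that $\lambda=0$.

Fix $y\in X$ and $1\neq\gamma\in\Gamma_y$, and use adapted coordinates. Choose distinct $y_1,y_2,y_3\in X\smallsetminus\{y\}$, and put $\tau_l=z(y_l)$. Define
\[
f_1=\frac{c^{-b_1}}{(z-\tau_1)(z-\tau_2)},\qquad f_i=\frac{c^{-b_i}}{(z-\tau_1)(z-\tau_2)(z-\tau_3)}\quad(i\geq2),
\]
and let $P=f_1\otimes\cdots\otimes f_n$ and $F=f_1\cdots f_n$. Then $o_y(f_1)=b_1-2$ and $o_y(f_i)=b_i-3$ for $i\geq2$. So $o_y(F)=m+1$, and the other poles of $F$ have order at most $n\leq m$. We have
\[
\gamma P-P=\sum_{j=1}^n\gamma f_1\otimes\cdots\otimes\gamma f_{j-1}\otimes(\gamma f_j-f_j)\otimes f_{j+1}\otimes\cdots\otimes f_n.
\]
By \eqref{E:translation}, the term $j=1$ lies in $\cB$, and Lemma \ref{L:transfer} applies to each of the others. Thus $\gamma P-P\in\cB+\cN$, and its restriction to the diagonal is $\gamma F-F$. By Lemma \ref{L:coinvariants}, it suffices to show that
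\begin{equation}\label{E:goal}
S(\gamma R-R)=0,\qquad\text{where now }R=\Delta_aP.
\end{equation}
This does not follow from the invariance of $S$, since $f_1$ is not admissible.

\smallskip
\emph{Step 4: telescoping at the cusp.} Let $T_0=\{y,y_1,y_2,y_3\}$. Choose a finite set $T\supset T_0\cup\gamma T_0$ such that $\gamma R-R$ is $T$-admissible. We claim that $R_{T_0}-R_T$ is absolutely summable, with sum in $E$.

As in Step 1, fix values $x_l\in T\smallsetminus T_0$ for $l$ in a non-empty set $J$. It is enough to see that $R$ becomes a $T$-admissible function of the other variables. For $i\notin J$, the factor $f_i$ is replaced, up to sign, by $f_i\prod_{l\in J}[\,\cdot\,,x_l]^{-a_{il}}$. This does not change its pole order at $y$, and it lowers its degree if $i$ is adjacent to $J$. There are two cases.
\begin{itemize}
\item If the vertex $1$ lies in $J$ or is adjacent to $J$, all the remaining factors are admissible.
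\item Otherwise, delete $J$ from the graph. Since the graph was connected, the component of $1$ contains a vertex $j\neq1$ that was adjacent to $J$. Lemma \ref{L:transfer} applies to this component, with any $y'\in T\smallsetminus T_0$.
\end{itemize}
The claim follows from the induction on $n$. The same argument applies to $(\gamma R)_{\gamma T_0}-(\gamma R)_T$.

Now we have
\[
\gamma(R_{T_0})-R_{T_0}=(\gamma R-R)_T+\bigl((\gamma R)_{\gamma T_0}-(\gamma R)_T\bigr)-\bigl(R_{T_0}-R_T\bigr).
\]
Hence the left side is absolutely summable on $\mathbf X$, and its sum represents $S(\gamma R-R)$. We compute this sum along the orbits of $\gamma^\Z$. The function vanishes on the tuples with a coordinate equal to $y$. On the orbit of any other tuple $x$, the sum telescopes to
\[
\lim_{k\to\infty}\bigl(R_{T_0}(\gamma^{-k-1}x)-R_{T_0}(\gamma^kx)\bigr).
\]
Along the orbit $\Delta_a$ and the $c_i$ are constant, while every $z_i$ tends to infinity. So the limit is zero. This proves \eqref{E:goal} and the theorem.
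\end{proof}

\subsection{Proof of Theorem \ref{T:main 2}}

By Selberg's lemma, $\Gamma$ has a torsion-free subgroup of finite index. As $\Gamma$ is finitely generated, we can reduce it modulo a prime of $E$ of odd residue characteristic, and the kernel contains no element of trace $-2$. The intersection $\Gamma'$ of these two subgroups satisfies the assumptions of \S\,\ref{S:rational}. The series for $\Gamma$, multiplied by $[\Gamma:\Gamma']$, is a finite sum of series for $\Gamma'$. We may therefore assume that $\Gamma=\Gamma'$. Rescaling each orbit by an element of $E^\times$, we may also assume that $X_i\subset X$.

Fix $y\in X_1$ and $y'\in X_2\smallsetminus\{y\}$. Take coordinates adapted to $y$ in which $z(y')=0$. Then $Z=Z(X_1,\dots,X_n;a)$ is the sum of
\[
R=\prod_{j\geq2}c_j^{-a_{1j}}\prod_{2\leq i<j}[x_i,x_j]^{-a_{ij}}
\]
over $\Gamma_y\backslash\mathbf Y$. Here $\mathbf Y$ is the set of tuples $(x_2,\dots,x_n)$ of distinct elements $x_j\in X_j\smallsetminus\{y\}$.

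Let $g$ be the rational function given by Lemma \ref{A:kernel} below, for the lattice $\Lambda$ and $N=3n-3$. Let $W$ be the sum of $R\cdot g(z_2)$ over all tuples in $\mathbf Y$ such that $z_2$ is not a pole of $g$. We first show that $W$ converges absolutely and lies in $E$.

Choose $y_1,y_2,y_3$ and $\tau_l=z(y_l)$ as in Step 3 above. Let $T$ consist of $y$, the $y_l$, and the cusps at the poles of $g$. Sort the tuples according to $J=\{j\mid x_j\in T\}$ and the values $(x_j)_{j\in J}$. By Theorem \ref{T:sums}, it suffices to check that $R\cdot g(z_2)$ is $T$-admissible in the other variables.

Suppose that $2\in J$. For $j\notin J$, the function $c_j^{-a_{1j}}[x_2,x_j]^{-a_{2j}}$ of $x_j$ is admissible by \eqref{E:condition}. The factors coming from the other fixed variables preserve admissibility, by \eqref{E:closure}.

Suppose that $2\notin J$. For each $j\geq3$ not in $J$, we multiply by
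\[
1=\prod_{l=1}^3\frac{1}{z_j-\tau_l}\left(z_2-\tau_l+\frac{[x_j,x_2]}{c_jc_2}\right)
\]
and expand. In each resulting term, $a_{2j}$ is replaced by $a_{2j}-r_j\geq0$, for some $0\leq r_j\leq3$. Apart from the factors coming from fixed variables, the functions of $x_j$ and of $x_2$ are
\[
\frac{c_j^{-a_{1j}-r_j}}{(z_j-\tau_1)(z_j-\tau_2)(z_j-\tau_3)}\qquad\text{and}\qquad c_2^{-a_{12}-\sum r_j}\,g(z_2)\,h(z_2),
\]
where $h$ is a polynomial of degree at most $3(n-2)$. The function $gh$ has simple poles and is $O(z^{-3})$ at infinity. Since $a_{1j}\geq5$ for all $j\geq2$, all these functions are admissible. Thus $W$ converges absolutely and $W\in E$.

We now group the terms of $W$ by $\Gamma_y$-orbits, on which $R$ is constant. By Lemma \ref{A:kernel}, an orbit with $z_2\notin\Lambda$ contributes $\tpi\cdot R$. In particular, $R$ is absolutely summable over these orbits.

Each remaining orbit has a unique representative with $x_2=y'$. It contributes $(\tpi+e)R$, where $e\in E$ is the constant of Lemma \ref{A:kernel}. By the argument for the case $2\in J$, the sum $Z'$ of $R$ over these orbits converges absolutely and lies in $E$. Therefore $Z$ converges absolutely, and
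\[
\tpi\cdot Z=W-eZ'\in E.
\]
This proves Theorem \ref{T:main 2}. \qed

\subsection{Proof of Theorem \ref{T:main}}

Put $A=|a|$ and $k_i=\sum_{j\neq i}a_{ij}$. Then $k_i\geq5$ and $\sum k_i=2A$. We have $G(t\fc;a)=t^{-A}G(\fc;a)$ for $t\in K^\times$. So the series vanishes unless $|\cO^\times|$ divides $A$, which we now assume.

Let $L=\cO\oplus\fc\subset K^2$ and $\Gamma=\SL(L)$. This is a non-uniform lattice, and every non-zero vector of $K^2$ is parabolic for it. Let $M(\fc;a)$ be the sum of $\Delta_a$ over the $\Gamma$-orbits of tuples in $L^n$ with all $[x_i,x_j]\neq0$. We compute it in two ways.

First, choose orbits of vectors $Y_1,\dots,Y_h$, one above each $\Gamma$-orbit in $\mathbb P^1(K)$. For $y\in Y_\nu$, the ideal $\fa_\nu=\{t\in K\mid ty\in L\}$ and the finite number $w_\nu=|Y_\nu\cap Ky|$ depend only on $\nu$. By homogeneity,
\[
M(\fc;a)=\sum_{\nu_1,\dots,\nu_n}Z(Y_{\nu_1},\dots,Y_{\nu_n};a)\prod_{i=1}^n\frac{G_{k_i}(\fa_{\nu_i})}{w_{\nu_i}}.
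\]
By Theorem \ref{T:main 2} and \eqref{E:Hurwitz}, the series $M(\fc;a)$ converges absolutely, and
\begin{equation}\label{E:M 1}
\tpi\cdot M(\fc;a)\in\overline\Q\cdot\Omega^{2A}.
\end{equation}

Second, we count the orbits with given minors $p_{ij}=[x_i,x_j]$. Let $p$ be a family occurring in $G(\fc;a)$, and let $\fb\subset\fc$ be the ideal generated by the $p_{ij}$. Then $p$ is a decomposable vector in $\bigwedge^2K^n$. The corresponding plane meets $\cO^n$ in a lattice $L_p$ with $\bigwedge^2L_p=\fb^{-1}p$.

A tuple in $L^n$ is the same as a linear map from the dual module $L^\vee$ to $\cO^n$. If its minors are $p$, its image is a sublattice $L'\subset L_p$ with $\bigwedge^2L'=\fc^{-1}p$. Conversely, every such $L'$ is isomorphic to $L^\vee$ by Steinitz's theorem. An isomorphism has minors $p$ up to a unit, which can be removed by an automorphism of $L^\vee$. It is then unique up to $\Gamma$. So the orbits correspond to the sublattices of $L_p$ with index ideal $\fb\fc^{-1}$. The number of these is $\sum_{\fd\mid\fb\fc^{-1}}{\rm N}\fd$. Consequently,
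\begin{equation}\label{E:M 2}
M(\fc;a)=\sum_{0\neq\fd\subset\cO}{\rm N}\fd\cdot G(\fc\fd;a).
\end{equation}

Let $\psi$ be a character of the group of fractional ideals such that $\psi(t\cO)=t^{-A}$. Such characters exist, take algebraic values, and form a torsor under the characters of the class group. Define
\[
\widehat G(a)=\sum_{[\fc]}\psi(\fc)^{-1}G(\fc;a),\qquad\widehat M(a)=\sum_{[\fc]}\psi(\fc)^{-1}M(\fc;a),
\]
where $[\fc]$ runs over the ideal classes. Then \eqref{E:M 2} gives
\[
\widehat M(a)=\widehat G(a)\sum_\fd\psi(\fd)\,{\rm N}\fd.
\]
Since $A\geq5$, the last sum is an absolutely convergent Euler product, hence non-zero. It depends on $a$ only through $A$. We remove it by dividing by an auxiliary identity with the same factor (cf.\,\cite[\S\,2.3]{Chen} for this device in the setting of Rankin--Selberg $L$-functions).

Namely, take $n=2$ and the single exponent $A$. In this case $G(\fc;A)=G_A(\fc)$, and $\widehat G(A)=|\cO^\times|\sum_\fd\psi(\fd)\neq0$. By \eqref{E:Hurwitz} and \eqref{E:M 1}, we conclude that
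\[
\widehat G(a)=\widehat G(A)\cdot\frac{\widehat M(a)}{\widehat M(A)}\in\overline\Q\cdot\Omega^A.
\]
Fourier inversion on the class group gives the first assertion.

Suppose that $K$ has class number one. We can choose $\Omega$ so that the lattice $\Omega\cO$ has rational Weierstrass invariants. Then $G_k(\fc)\in K\cdot\Omega^k$ for all $\fc$ and all $k\geq3$, and $\psi$ takes values in $K$. The argument above now gives $G(\cO;a)/G_A(\cO)\in K$. Both series are invariant under complex conjugation, so the quotient is rational. \qed

\begin{proof}[Proof of Corollary \ref{C:divisor}]
Take $n=4$, with $a_{12}=a_{34}=r$, $a_{13}=a_{24}=s$ and $a_{14}=a_{23}=t$. Group the terms of $G(\Z[\sqrt{-1}];a)$ according to $\alpha=p_{12}p_{34}$, $\beta=-p_{13}p_{24}$ and $\gamma=p_{14}p_{23}$. Up to sign, this gives the series in the corollary. It vanishes unless $4$ divides $|a|=2(r+s+t)$. In that case we apply Theorem \ref{T:main} and the theorem of Hurwitz.
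\end{proof}

\begin{rmk}
The series $G(\fc;a)$ converges as soon as all the $a_{ij}$ are at least $3$. For $n\geq4$, our proof does not cover the whole of this range; for instance, it omits the case where every exponent is $4$. The bound $5$ comes from Lemma \ref{L:convergence}, where each variable is summed separately.
\end{rmk}

\appendix
\section{A rational function with constant periodization}

The following consequence of Legendre's relation is the source of the factor $\tpi$ in Theorem \ref{T:main 2}.

\begin{lemma}\label{A:kernel}
Let $\Lambda\subset E$ be a lattice in $\C$, and let $N\geq3$. There exists $g\in E(z)$ with the following properties:
\begin{itemize}
\item[(1)] The poles of $g$ are simple and lie in $\Lambda$, and $g(z)=O(z^{-N})$ at infinity.
\item[(2)] For $z\notin\Lambda$, we have $\sum_{\omega\in\Lambda}g(z+\omega)=\tpi$.
\item[(3)] The sum of $g(\omega)$ over the $\omega\in\Lambda$ that are not poles of $g$ equals $\tpi+e$, with $e\in E$.
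\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be the Weierstrass zeta function of $\Lambda$, and put $\eta(\mu)=\zeta(z+\mu)-\zeta(z)$ for $\mu\in\Lambda$. For a suitably ordered basis $\mu_1,\mu_2$ of $\Lambda$, Legendre's relation reads
\[
\eta(\mu_1)\mu_2-\eta(\mu_2)\mu_1=\tpi.
\]
Write $\mu=p(\mu)\mu_1+q(\mu)\mu_2$. The function $p$ is non-zero and vanishes on the infinite set $\Z\mu_2$, so it is not a polynomial in $\mu$. Hence there is a finitely supported family $(r_\mu)_{\mu\in\Lambda}$ in $E$ with
\[
\sum_\mu r_\mu\mu^k=0\quad(0\leq k\leq N-2),\qquad\sum_\mu r_\mu\,p(\mu)=-\mu_2.
\]
The case $k=1$ then gives $\sum_\mu r_\mu\,q(\mu)=\mu_1$. The function $g(z)=\sum_\mu r_\mu/(z-\mu)$ satisfies (1).

Since $\sum r_\mu=\sum r_\mu\mu=0$, the convergence terms in the series for $\zeta$ cancel, and
\[
\sum_{\omega\in\Lambda}g(z+\omega)=\sum_\mu r_\mu\,\zeta(z-\mu)=-\sum_\mu r_\mu\,\eta(\mu)=\tpi.
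\]
This is (2). Finally, the sum of $g(z+\omega)$ over the finitely many poles $\omega$ of $g$ belongs to $E(z)$, and it is regular at $z=0$ by (2). Letting $z\to0$ in (2), we obtain (3).
\end{proof}

\end{document}
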